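\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,times}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wind}{\operatorname{wind}}

\title{A short proof of Floer localization for $\Z_p$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bao, Lawson and Mak proved a Smith inequality over $\F_p$, with $p$ an odd
prime, for the Floer homology of a pair of exact Lagrangians carrying a
$\Z_p$-symmetry whose normal data are stably trivial. We give a short proof
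of their theorem under the same hypotheses.

The proof uses the ordinary Floer complex, with a Hamiltonian that has a
narrow Gaussian well along the fixed locus. Stokes' theorem and a compactness
argument show that a strip starting at an invariant generator cannot leave
the fixed locus. The Floer complex of the fixed pair is then a subcomplex
with free quotient. No new moduli spaces or gluing theorems are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
Let $p$ be an odd prime and let $G=\Z_p$. For a finite $G$-CW complex, the
total mod $p$ Betti number of the fixed set is at most that of the whole
space \cite{Smith,Floyd}. The analogous inequality in Lagrangian Floer theory
is due to Seidel and Smith \cite{SS} for involutions, and to Bao, Lawson and
Mak \cite[Theorem~1.1]{BLM} for odd primes. This paper reproves the latter
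result.

\begin{theorem}[Floer localization; Theorem~\ref{thm:smith}]\label{thm:intro}
Let $G$ act on an exact convex symplectic manifold $M$, preserving a
transverse pair of exact Lagrangians $L_0,L_1$, as in
Subsection~\ref{subsec:setup}. If the normal data are equivariantly stably
trivial (Assumption~\ref{ass:normal}) and the pair is relatively Pin
(Assumption~\ref{ass:pin}), then
\[
 \dim_{\F_p}HF(L_0,L_1;\F_p)\ge\dim_{\F_p}HF(L_0^G,L_1^G;\F_p).
\]
The signs on the right are those of the induced relative Pin structures of
Subsection~\ref{subsec:orientations}.
\end{theorem}

We deduce it from the following statement about strips, which is the new
content of the paper.

\begin{theorem}[Stable Floer data; Theorem~\ref{thm:regular}]\label{thm:intro-stable}
After a suspension and equivariant Hamiltonian isotopies of the Lagrangians,
there is an invariant regular Floer datum for which every strip with negative
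end in $M^G$ is contained in $M^G$.
\end{theorem}

\subsection{The Hamiltonian well}

{\it The algebraic target.}
Smith's argument applies to any complex of $\F_p[G]$-modules, of finite total
dimension, that has a subcomplex with trivial action and free quotient
(Lemma~\ref{lem:algebra}). In an equivariant Floer complex the natural
candidate is the span of the generators lying in $M^G$.

{\it The obstruction.}
This span need not be a subcomplex, because strips can escape from $M^G$. The
solution in \cite{BLM} is to build a larger complex. Its differential couples
strip spaces of all dimensions to Morse theory on spheres of asymptotic
coefficients. This requires an evaluation map, transversality, compactness,
gluing and orientation theorems for the coupled spaces, a proof that the
differential squares to zero, and a comparison with Floer homology.

{\it The idea.}
We prevent the escape by a choice of Hamiltonian, so none of those
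constructions is needed. The normal hypothesis provides a coordinate
$w\in\C^m$ transverse to $M^G$. Near $M^G$ we take
\[
 H_k=\pi k^{-5}\bigl(1-e^{-k^6|w|^2}\bigr),\qquad k\gg0 .
\]
The linearized flow of $H_k$ turns the normal directions $k$ times, and yet
$H_k\to0$ in the H\"older space $C^{1,1/2}$. The first property forces an
escaping strip to wind at least $k$ times around $M^G$. The second makes
escaping strips converge, as $k\to\infty$, to a holomorphic strip, which
winds only a finite amount. So for large $k$ no strip escapes.

\subsection{The analytic ingredients}
The lower bound on winding is Lemma~\ref{lem:winding}. The normal component
of a strip solves Floer's equation for every $U(m)$-invariant K\"ahler form
on $\C^m$ at once. The bound is the action inequality for Fubini--Study forms
that concentrate at the origin. The only other analytic inputs are local
compactness and the usual transversality argument.

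\subsection{Related work}
The proof in \cite{BLM} is the only earlier proof of Theorem~\ref{thm:intro}
that we know. We take from it the algebraic target and the averaging of Pin
structures. The limit argument in Proposition~\ref{prop:stable} is a relative
of its uniform leading-mode bound, and the extra chords created by $H_k$ play
the part of its spectral spheres. The suspension and straightening follow
\cite{SS,BLM}. We prove the versions we need, and no result of either paper
is assumed. The application to periodic links in \cite[Section~3]{BLM} is a
consequence of Theorem~\ref{thm:intro}, and we do not repeat its derivation.

Theorem~\ref{thm:intro-stable} is a Floer analogue of the existence of stable
equivariant Morse functions, due to Mayer \cite{Mayer} and developed by Bao
and Lawson \cite{BL}. We borrow the word ``stable'' from there. A well along
the fixed locus also appears in the finite-dimensional model of
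\cite[Section~2]{SS}. In Morse theory the well makes the normal Hessian
positive definite. This is impossible for the action functional, and the
winding inequality takes its place. Control of holomorphic curves by winding
numbers is familiar in complex codimension one \cite{HWZ}.

For involutions, localization under other normal hypotheses is proved in
\cite{Large,AHM}. For prime iterates of a symplectomorphism see \cite{SZ}.

\subsection{Organization}
Section~\ref{sec:floer} contains the proof, whose core is
Subsections~\ref{subsec:winding} and~\ref{subsec:stability}. Two routine
lemmas, on signs and on equivariant transversality, are proved in
Appendices~\ref{app:orientations} and~\ref{app:transversality}.

\section{Lagrangian Floer theory}\label{sec:floer}

\noindent{\it Roadmap.}
After the setup, the proof has three stages.
\begin{enumerate}[label=\textup{Stage \Roman*.},leftmargin=*]
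\item \emph{Preparation}
(Subsections~\ref{subsec:suspension}--\ref{subsec:model}). The geometry is
made a product on a compact tube around the fixed strips.
\item \emph{Stability}
(Subsections~\ref{subsec:winding}--\ref{subsec:stability}). For large $k$ no
strip escapes from $M^G$.
\item \emph{Regularity and algebra}
(Subsections~\ref{subsec:regularity}--\ref{subsec:smith}). Stability survives
a generic invariant perturbation, and Smith's argument applies.
\end{enumerate}

\noindent{\it Order of choices.}
We choose the almost complex structure on $M^G$ first, then the tube and the
ambient almost complex structure, then $k$, and finally the perturbation.

\subsection{Floer setup}\label{subsec:setup}

Let $\sigma$ generate $G$. We are given an exact symplectic manifold
$(M,\omega=d\theta)$, convex at infinity, a $G$-action preserving $\theta$,
and exact invariant Lagrangians $L_0,L_1$. Each Lagrangian is compact or
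conical at infinity, and the two meet transversally in finitely many points.
The sets $L_j^G=L_j\cap M^G$ form a transverse exact pair in the symplectic
submanifold $M^G$, called the \emph{fixed pair}.

We use convexity only through the existence of an invariant compatible almost
complex structure $I$ and an invariant proper function
$\psi\colon M\to[0,\infty)$ such that, with $d^c\psi=d\psi\circ I$,
\begin{equation}\label{eq:convex}
 -dd^c\psi(v,Iv)\ge0\quad\text{for all }v,\qquad d^c\psi|_{L_j}=0 .
\end{equation}
For a cylindrical end with radial coordinate $r$, take $I$ of contact type.
Then take a convex unbounded function of $r$ that vanishes for $r\le r_0$,
with $r_0$ large, and average it over $G$ to get $\psi$. If the $L_j$ are
compact, any exhausting plurisubharmonic function can replace $r$.

Write $\nu$ for the normal bundle of $M^G$ in $M$, and $\nu_j$ for that of
$L_j^G$ in $L_j$. If $\R^n$ is an orthogonal representation of $G$, we give
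$\C^n=T^*\R^n$ the complexified action and the symplectic form
$\langle i\,\cdot\,,\cdot\rangle$, where $\langle\cdot,\cdot\rangle$ is the
real inner product.

\begin{assumption}[Stable normal triviality]\label{ass:normal}
For some orthogonal representations $\R^d$ and $\R^m$ without trivial
summands, there is an equivariant symplectic trivialization
\[
 \nu\oplus\C^d\cong M^G\times W,\qquad W=\C^m .
\]
In this trivialization, for $j=0,1$, a smooth path $\Lambda_j(\tau)$ of
invariant Lagrangian subbundles over $L_j^G$ joins
$\Lambda_j(0)=\nu_j\oplus i^j\R^d$ to $\Lambda_j(1)=i^j\R^m$.
\end{assumption}

Since $p$ is odd, $d$ and $m$ are even.

\begin{assumption}[Relative Pin condition]\label{ass:pin}
For some equivariant real vector bundle $E\to M$, both bundles
$TL_j\oplus E|_{L_j}$ admit Pin structures.
\end{assumption}

A \emph{Floer datum} $(H,J)$ consists of a compactly supported function $H$
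on $[0,1]\times M$ and compatible almost complex structures $J_t$ equal to
$I$ outside a compact set. Define $X_H$ by $\omega(\cdot,X_H)=dH$. A
\emph{chord} is a time-one trajectory of $X_H$ from $L_0$ to $L_1$. A
\emph{strip} is a smooth map $u\colon\R\times[0,1]\to M$, with relatively
compact image and finite energy $\int|\partial_su|^2$, such that
\begin{equation}\label{eq:floer}
 \partial_su+J_t(u)\bigl(\partial_tu-X_H(u)\bigr)=0,\qquad u(s,j)\in L_j .
\end{equation}
A strip is \emph{fixed} if it lies in $M^G$. A chord is \emph{invariant} if
it lies in $M^G$, and \emph{outside} otherwise. A strip is \emph{regular} if
its linearized operator $D_u$ is surjective, and \emph{rigid} if moreover
$D_u$ has index one. A datum is \emph{regular} if all chords are
nondegenerate and all strips are regular.

We use the following standard facts \cite{Floer,FHS,Seidel}. They apply to
$(L_0,L_1)$, to its images under compactly supported Hamiltonian isotopies,
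and to the fixed pair.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:max} Suppose that on $\{\psi\ge c\}$ the datum is $(0,I)$, the
Lagrangians are disjoint, and \eqref{eq:convex} holds. Then all chords and
strips lie in $\{\psi\le c\}$, by the maximum principle.
\item\label{F:ends} If $u$ is a strip and $s_n\to\pm\infty$, a subsequence of
$u(s_n,\cdot)$ converges in $C^1$ to a chord $x_\pm$. If $x_\pm$ is
nondegenerate, then $u(s,\cdot)\to x_\pm$ in $C^1$ as $s\to\pm\infty$, and we
call $x_\pm$ the positive or negative \emph{end}. The energy is
$\mathcal A(x_-)-\mathcal A(x_+)$, where $\theta|_{L_j}=dh_j$ and
\[
 \mathcal A(x)=\int_0^1\bigl(H_t(x)-\theta(\dot x)\bigr)\,dt
   +h_1(x(1))-h_0(x(0)).
\]
\item\label{F:unique} Two strips that agree on a nonempty open set are equal.
A nonzero solution of a linear Cauchy--Riemann equation, such as
$\partial_su$ or an element of $\ker D_u^*$, has isolated zeros in
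$\R\times(0,1)$.
\item\label{F:HF} Regular data exist. For a transverse pair one can take
$H=0$ and $J=I$ outside a given neighborhood of $L_0\cap L_1$. Relative Pin
structures assign to each chord $x$ of a regular datum an infinite cyclic
group $o_x$, and to each rigid strip an isomorphism $o_{x_-}\to o_{x_+}$. The
sum of these maps is a differential on $CF=\bigoplus_xo_x\otimes\F_p$. Its
ungraded homology $HF$ is independent of the datum, and is unchanged by
compactly supported Hamiltonian isotopies of either Lagrangian.
\end{enumerate}

\subsection{Orientations}\label{subsec:orientations}

As in \cite{BLM}, Floer homology is taken with Pin structures $P_j$ on
$TL_j\oplus E|_{L_j}$ such that $\sigma^*P_j\cong P_j$. These exist. Indeed,
isomorphism classes of Pin structures form an affine space over $\F_2$, and
an orbit of odd cardinality has a barycenter.

Let $\tilde\sigma$ lift $\sigma$ to $P_j$. Then $\tilde\sigma^p$ is a deck
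transformation of a double cover, so $\tilde\sigma^{2p}=1$. Hence
$\tilde\sigma^{p+1}$ is a lift of $\sigma$ whose $p$-th power is the
identity, and $G$ acts on $P_j$. The groups and maps in \ref{F:HF} are
natural. So for an invariant regular datum, $G$ acts on $CF$ by chain maps,
with $g$ carrying $o_x$ to $o_{gx}$.

Adding a trivialized bundle gives a bijection on Pin structures, which we
call stabilization. We always frame $i\R^n$ by $i$ times the standard basis.
Restrict $P_j$ to $L_j^G$, stabilize by $i^j\R^d$, and transport the result
along $\Lambda_j(\tau)$. This gives a Pin structure on
$TL_j^G\oplus i^j\R^m\oplus E$. It is the stabilization of a Pin structure
$Q_j$ on $TL_j^G\oplus E$, the \emph{induced structure}. In \cite{BLM} the
trivialized summand is kept as part of the background bundle, which gives the
same signs.

\begin{lemma}[Linear factors]\label{lem:factor}
Let $\ell_0,\ell_1$ be transverse relatively Pin Lagrangians in a symplectic
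manifold $Y$, with datum $(0,J)$. Let $n$ be even and $k\in\Z$. Give
$\ell_j\times i^j\R^n\subset Y\times\C^n$ the stabilized Pin structures, and
take a datum of the form $(\pi k|w|^2+O(|w|^4),\,J\oplus i)$ near
$Y\times\{0\}$. Then a strip $u$ in $Y$ is regular, or rigid, if and only if
$(u,0)$ is. There are isomorphisms $o_x\cong o_{(x,0)}$ under which $u$ and
$(u,0)$ induce the same map, for all rigid $u$.
\end{lemma}

The proof is in Appendix~\ref{app:orientations}.

\subsection{Suspension}\label{subsec:suspension}

Consider the pair $L_j\times i^j\R^d$ in $M\times\C^d$, with the diagonal
action. It satisfies \eqref{eq:convex} for $I\oplus i$ and $\psi+|z|^2$, and
it has the same fixed pair as before. The stabilized Pin structures are still
invariant, because $\sigma$ acts on $\R^d$ by an element of $SO(d)$.

\begin{lemma}[Suspension]\label{lem:suspension}
$HF(L_0\times\R^d,L_1\times i\R^d)\cong HF(L_0,L_1)$.
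\end{lemma}

\begin{proof}
Take a regular datum $(0,J)$ on $M$. Choose compatible structures $J_{t,z}$
on $M$, for $z\in\C^d$, equal to $J_t$ for $|z|\le1$ and to $I$ outside a
compact subset of $M\times\C^d$. For the datum $(0,J_{t,z}\oplus i)$, the
$z$-component of a strip is holomorphic and tends to $0$ at both ends. Its
area is zero by Stokes' theorem, so it vanishes. Now apply
Lemma~\ref{lem:factor} with $k=0$.
\end{proof}

We replace $(M,L_0,L_1)$ by its suspension, so that $\nu=M^G\times W$ and
$\nu_j=\Lambda_j(0)$. By the equivariant symplectic neighborhood theorem, we
identify an invariant neighborhood $U$ of $M^G$ with a neighborhood of
$M^G\times\{0\}$ in the symplectic product $M^G\times W$, compatibly with
this trivialization. Points of $U$ are written $(x,w)$.

\subsection{Straightening the Lagrangians}\label{subsec:straightening}

\begin{lemma}[Straightening]\label{lem:straight}
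Let $V\subset M^G$ be compact and $j\in\{0,1\}$. There is a compactly
supported equivariant Hamiltonian isotopy, fixing $M^G$ pointwise, after
which $L_j$ coincides with $L_j^G\times i^j\R^m$ near $V$. Over
$L_j^G\cap V$ it moves $\nu_j$ along the path $\Lambda_j(\tau)$.
\end{lemma}

\begin{proof}
We drop the index $j$ and write $\ell=L^G$.

\emph{Step 1: tangent spaces.}
Let $\Pi_\tau(x)$ be the orthogonal projection of $W$ onto $\Lambda(\tau)_x$.
Following Kato \cite{Kato}, put $A_\tau=[\dot\Pi_\tau,\Pi_\tau]$. This
operator is skew-symmetric and commutes with $G$. It commutes with $i$
because $i\Pi_\tau i^{-1}=1-\Pi_\tau$. Differentiating $\Pi_\tau^2=\Pi_\tau$
gives $[A_\tau,\Pi_\tau]=\dot\Pi_\tau$. Hence the linear flow of $A_\tau$
carries $\Lambda(0)$ to $\Lambda(\tau)$.

Extend $A_\tau$ from $\ell$ to a smooth map $M^G\to\mathfrak u(W)^G$.
Multiply the Hamiltonian $\frac12\langle iw,A_\tau(x)w\rangle$ by an
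invariant cutoff that is compactly supported in $U$ and equal to $1$ near
$V$. The flow fixes $M^G$. Near $V$ its vector field is
$(O(|w|^2),A_\tau(x)w)$. So after time one, $L$ is tangent to
$\ell\times\Lambda(1)$ along a neighborhood $\ell'$ of $\ell\cap V$ in
$\ell$.

\emph{Step 2: higher order terms.}
Use a Weinstein neighborhood of $\ell'$ in $M^G$ and the identification
$W=T^*\Lambda(1)$. Together they identify $M$ near $\ell'$, equivariantly,
with $T^*(\ell'\times\Lambda(1))$. There $L$ is the graph of a closed
invariant one-form that is $O(|y|^2)$, where $y\in\Lambda(1)$. Integration
along rays in $\Lambda(1)$ writes this form as $dS$, with $S$ invariant and
$S=O(|y|^3)$.

Up to sign, the pullback of $S$ generates fiberwise translation by $-dS$. Cut
it off invariantly, keeping it unchanged near $\ell\cap V$. The resulting
Hamiltonian is $O(|w|^3)$, so its flow fixes $M^G$ to first order. Near
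$\ell\cap V$ its time-one map carries $L$ to the zero section
$\ell'\times\Lambda(1)$. A point of $V\setminus\ell$ has a neighborhood that
meets neither Lagrangian.
\end{proof}

\subsection{Model Floer data}\label{subsec:model}

Choose $c$ with $L_0^G\cap L_1^G\subset\{\psi<c\}$. Choose a regular datum
$(0,J^G)$ for the fixed pair, with $J^G=I$ on $\{\psi\ge c\}$. By \ref{F:max}
its strips lie in $\{\psi\le c\}$.

Apply Lemma~\ref{lem:straight} with $V=M^G\cap\{\psi\le c+1\}$, and keep the
names $L_j$ for the new Lagrangians. This changes neither the fixed pair nor
$HF(L_0,L_1)$. Over $L_j^G\cap V$, the Pin structure of $L_j$ is now the
stabilization of $Q_j$. Intersections away from $M^G$ may have become
degenerate, which does no harm.

For small $\delta>0$ let $T=V\times\{|w|\le\delta\}$, a compact subset of
$U$. There is an invariant Floer datum $(0,J)$ such that:
\begin{enumerate}[label=\textup{(T\arabic*)}]
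\item\label{T:split} on $T$ we have $L_j=L_j^G\times i^j\R^m$ and
$J=J^G\oplus i$;
\item\label{T:fixed} $J$ restricts to $J^G$ on all of $M^G$, and every strip
of the fixed pair lies in the interior of $T$.
\end{enumerate}
To construct $J$, patch the metrics of $J^G\oplus i$ and $I$ with an
invariant cutoff $\beta$ that is compactly supported in $U$ and equal to $1$
near $T$. Then apply polar decomposition. On $M^G\setminus V$ both structures
restrict to $J^G=I$, so $J$ does too.

For integers $k\ge1$ define the invariant Hamiltonians
\begin{equation}\label{eq:well}
 H_k=\pi k^{-5}\,\beta\cdot\bigl(1-e^{-|k^3w|^2}\bigr).
\end{equation}
We have $\|H_k\|_{C^1}=O(k^{-2})$ and $\|H_k\|_{C^2}=O(k)$. By interpolation,
\begin{equation}\label{eq:small}
 \|H_k\|_{C^{1,1/2}}=O(k^{-1/2}).
\end{equation}
On $T$ the Hamiltonian vector field is
\begin{equation}\label{eq:field}
 X_{H_k}=\bigl(0,\,f_k(|w|^2)\,iw\bigr),\qquad f_k(r)=2\pi k\,e^{-k^6r}.
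\end{equation}

The field $X_{H_k}$ vanishes on all of $M^G$. So the fixed strips of
$(H_k,J)$ are the strips of the fixed pair, and the chords meeting $M^G$ are
the constant chords at $L_0^G\cap L_1^G$. These chords are nondegenerate,
because there the linearized time-one flow is the identity and the
Lagrangians are transverse by \ref{T:split}.

\subsection{The winding inequality}\label{subsec:winding}

By \ref{T:split} and \eqref{eq:field}, wherever a strip of $(H_k,J)$ lies in
$T$, its normal component solves
\begin{equation}\label{eq:normal}
 \partial_sw+i\partial_tw+f(|w|^2)\,w=0,\qquad w(s,j)\in i^j\R^m,
\end{equation}
with $f=f_k$. For a path $\gamma\colon[0,1]\to W\setminus\{0\}$ put
\[
 \wind(\gamma)=\int_0^1\frac{\langle i\gamma,\dot\gamma\rangle}{|\gamma|^2}\,dt .
\]
This is continuous in the $C^1$ topology. For a path in a complex line it is
the total change of argument.

\begin{lemma}[Winding inequality]\label{lem:winding}
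Let $f\colon[0,\infty)\to\R$ be smooth, bounded and nonincreasing. Let $w$
solve \eqref{eq:normal} on $(-\infty,b)\times[0,1]$, where $b\le\infty$, and
suppose that $w(s,\cdot)\to0$ in $C^1$ as $s\to-\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the path $w(s,\cdot)$ has no zero, then $\wind(w(s,\cdot))\ge f(0)$.
\item Suppose that $b=\infty$ and that, for some $s_n\to\infty$, the paths
$w(s_n,\cdot)$ converge in $C^1$ to a solution of
$\dot\gamma=f(|\gamma|^2)\,i\gamma$. Then $w\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\epsilon>0$ define a one-form and a function on $W$ by
\[
 \lambda_\epsilon=\frac{\langle iw,dw\rangle}{\epsilon+|w|^2},\qquad
 F_\epsilon(w)=\int_0^{|w|^2/\epsilon}\frac{f(\epsilon\rho)}{(1+\rho)^2}\,d\rho .
\]
The form $\lambda_\epsilon$ vanishes on $\R^m$ and on $i\R^m$.
Differentiation gives, for $v\in W$,
\begin{gather}
 d\lambda_\epsilon(v,iv)
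 =2\,\frac{(\epsilon+|w|^2)|v|^2-\langle w,v\rangle^2-\langle iw,v\rangle^2}
          {(\epsilon+|w|^2)^2}
 \ge\frac{2\epsilon|v|^2}{(\epsilon+|w|^2)^2},\label{eq:positive}\\
 d\lambda_\epsilon\bigl(v,f(|w|^2)\,iw\bigr)
 =\frac{2\epsilon f(|w|^2)\langle w,v\rangle}{(\epsilon+|w|^2)^2}
 =dF_\epsilon(v).\label{eq:hamiltonian}
\end{gather}
Put
\[
 a_\epsilon(s)=\int_0^1\bigl(\lambda_\epsilon(\partial_tw)-F_\epsilon(w)\bigr)\,dt .
\]
Equation \eqref{eq:normal} says that
$\partial_tw=i\partial_sw+f(|w|^2)\,iw$. Differentiate $a_\epsilon$ and
integrate by parts. The boundary terms vanish, and \eqref{eq:hamiltonian} and
\eqref{eq:positive} give
\[
 a_\epsilon'(s)
 =\int_0^1\bigl(d\lambda_\epsilon(\partial_sw,\partial_tw)
      -dF_\epsilon(\partial_sw)\bigr)\,dt
 =\int_0^1d\lambda_\epsilon(\partial_sw,i\partial_sw)\,dt\ge0 .
\]
Since $a_\epsilon(s)\to0$ as $s\to-\infty$, it follows that
$a_\epsilon\ge0$.

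(a) We have $|F_\epsilon|\le\sup|f|$, and $F_\epsilon(w)\to f(0)$ as
$\epsilon\to0$ whenever $w\ne0$. So on a slice without zeros
\[
 0\le\lim_{\epsilon\to0}a_\epsilon(s)=\wind(w(s,\cdot))-f(0).
\]

(b) The number $r=|\gamma|^2$ does not depend on $t$, and
\[
 \lim_{n\to\infty}a_1(s_n)=\frac{rf(r)}{1+r}-\int_0^r\frac{f(\rho)}{(1+\rho)^2}\,d\rho
 =\int_0^r\frac{f(r)-f(\rho)}{(1+\rho)^2}\,d\rho\le0 .
\]
As $a_1$ is nonnegative and nondecreasing, it vanishes identically. Then
$\partial_sw\equiv0$ by \eqref{eq:positive}, and so $w\equiv0$.
\end{proof}

\subsection{Compactness and stability}\label{subsec:stability}

The functions $H_k$ are unbounded in $C^2$. We therefore check that the usual
local compactness argument needs no more than \eqref{eq:small}.

\begin{lemma}[Local compactness]\label{lem:compact}
Let $(H^n,J^n)$, $n\le\infty$, be Floer data equal to $(0,I)$ outside a
common compact set. Suppose that $H^n\to H^\infty$ in $C^{1,1/2}$ and
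$J^n\to J^\infty$ in $C^\infty$. Then every sequence of strips $u_n$ for
$(H^n,J^n)$ has a subsequence converging in $C^1_{\mathrm{loc}}$ to a strip
for $(H^\infty,J^\infty)$.
\end{lemma}

\begin{proof}
By \ref{F:max}, all chords and strips lie in one compact set. The actions of
the chords are then uniformly bounded, and so are the energies, by
\ref{F:ends}.

Consider a region on which $|du_n|$ is bounded. In local charts, chosen to
flatten the Lagrangians, \eqref{eq:floer} reads
$\partial_su_n+A_n\partial_tu_n=e_n$ with totally real boundary conditions.
Here $A_n=J^n(u_n)$ is uniformly Lipschitz, and $e_n=A_nX_{H^n}(u_n)$ is
bounded in $C^{0,1/2}$. The Schauder estimates bound $u_n$ in $C^{1,1/2}$ on
smaller regions, so a subsequence converges there in $C^1$.

If $|du_n|$ is unbounded on a compact set, rescale in the usual way
\cite[Section~4.2]{MS}. The same estimate applies to the rescaled maps, whose
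inhomogeneous terms tend to zero. Their limit is a nonconstant holomorphic
plane, or half-plane with boundary on one $L_j$, of finite area. Removal of
singularities turns it into a sphere or a disc, contradicting exactness.

Hence a subsequence converges in $C^1_{\mathrm{loc}}$. The limit is smooth by
elliptic regularity and has finite energy by Fatou's lemma.
\end{proof}

Call an invariant Floer datum \emph{stable} if every strip whose negative end
is an invariant chord is fixed.

\begin{proposition}[No escape]\label{prop:stable}
The datum $(H_k,J)$ is stable for all large $k$.
\end{proposition}

\begin{proof}
Suppose that for infinitely many $k$ there is a non-fixed strip $u_k$ with
invariant negative end. It is not contained in $T$, by \ref{F:ends} and
Lemma~\ref{lem:winding}(b). Its negative end lies in the interior of $T$, so
there is a first $s$ at which $u_k(s,\cdot)$ meets the topological boundary
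$\partial T$. After a translation,
\begin{equation}\label{eq:exit}
 u_k\bigl((-\infty,0]\times[0,1]\bigr)\subset T,\qquad
 u_k\bigl(\{0\}\times[0,1]\bigr)\cap\partial T\ne\emptyset .
\end{equation}
By \eqref{eq:small} and Lemma~\ref{lem:compact}, a subsequence converges in
$C^1_{\mathrm{loc}}$ to a strip $u$ for $(0,J)$. This strip also satisfies
\eqref{eq:exit}. Let $w_k$ and $w$ be the normal components on $\{s<0\}$. By
\ref{T:split}, $w$ is holomorphic.

Suppose that $w\equiv0$. Then $\sigma u=u$ on $\{s<0\}$, hence everywhere by
\ref{F:unique}. So $u$ is a strip of the fixed pair that meets $\partial T$,
contrary to \ref{T:fixed}.

Thus $w\not\equiv0$. Its zeros are isolated, including those on the boundary,
by Schwarz reflection. So there is $s_0<0$ for which $w(s_0,\cdot)$ has no
zero. For large $k$ in the subsequence, $w_k(s_0,\cdot)$ has no zero either.
Lemma~\ref{lem:winding}(a) now gives
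\[
 2\pi k=f_k(0)\le\wind\bigl(w_k(s_0,\cdot)\bigr)
 \longrightarrow\wind\bigl(w(s_0,\cdot)\bigr)<\infty,
\]
a contradiction.
\end{proof}

\subsection{Regularity}\label{subsec:regularity}

The next lemma is the usual transversality theorem in the region where the
action is free. It is proved in Appendix~\ref{app:transversality}.

\begin{lemma}[Equivariant transversality]\label{lem:transversality}
Let $(H,J)$ be an invariant Floer datum with nondegenerate chords. Let
$O\subset M\setminus M^G$ be invariant, open and relatively compact. There
are invariant $J'$, arbitrarily $C^\infty$-close to $J$ and equal to $J$
outside $O$, such that every strip for $(H,J')$ with negative end in $O$ is
regular.
\end{lemma}

Fix $k$ such that $(H_k,J)$ is stable.

\begin{theorem}[Stable Floer data]\label{thm:regular}
There is a stable regular datum $(H',J')$ that agrees with $(H_k,J)$ near
$M^G$.
\end{theorem}

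\begin{proof}
The chords of $H_k$ form a compact set, in which the invariant chords are
isolated. The outside chords therefore lie in the interior $O$ of a compact
invariant set $K\subset M\setminus M^G$. By a \emph{perturbation} we mean an
invariant datum equal to $(H_k,J)$ outside $K$. Smallness refers to the
$C^\infty$ topology.

\emph{Step 1: small perturbations are stable.}
Otherwise there are perturbations converging to $(H_k,J)$, with non-fixed
strips $u_n$ whose negative ends are invariant. Each $u_n$ meets $K$, since
otherwise it would be a strip for the stable datum $(H_k,J)$. Translate $u_n$
so that it first meets $K$ at $s=0$. By Lemma~\ref{lem:compact}, a
subsequence converges to a strip $u$ for $(H_k,J)$ that meets $K$ and avoids
$O$ for $s\le0$. A limiting chord of $u$ at $-\infty$ avoids $O$. It is
therefore invariant, and by \ref{F:ends} it is the negative end of $u$. So
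$u$ is fixed, which is impossible because it meets $K$.

\emph{Step 2: chords.}
Every outside chord of a perturbation meets $K$. A limit of such chords, as
the perturbation tends to $(H_k,J)$, is an outside chord of $H_k$. So for
small perturbations all outside chords lie in $O$. Since $G$ acts freely on
$O$, a generic small change of the Hamiltonian on the manifold $O/G$ makes
them nondegenerate. This gives $H'$.

\emph{Step 3: strips.}
Apply Lemma~\ref{lem:transversality} to $(H',J)$, taking $J'$ close enough to
$J$ that $(H',J')$ is stable. Every non-fixed strip then has its negative end
in $O$, and so is regular. Fixed strips are regular by \ref{T:split},
\ref{T:fixed}, the choice of $J^G$, and Lemma~\ref{lem:factor}.
\end{proof}

\subsection{The Smith inequality}\label{subsec:smith}

The following is the classical argument of \cite{Smith,Floyd}, in the
ungraded form used in \cite{BLM}. Write $h(C)$ for the dimension over $\F_p$
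of the homology of $C$.

\begin{lemma}[Algebraic Smith inequality]\label{lem:algebra}
Let $C$ be a finite-dimensional $\F_p[G]$-module with an equivariant
differential. If $G$ acts trivially on a subcomplex $C'$ and $C/C'$ is a free
module, then $h(C')\le h(C)$.
\end{lemma}

\begin{proof}
Let $a,b$ be $\sigma-1$ and $(\sigma-1)^{p-1}$, in either order. Both
annihilate $C'$. On a free module $\ker a=\operatorname{im}b$, because
$\F_p[G]=\F_p[\sigma]/(\sigma-1)^p$. As a module, $C$ is the direct sum of
$C'$ and a free module. Hence
\[
 0\longrightarrow C'\oplus bC\longrightarrow C\xrightarrow{\ a\ }aC\longrightarrow0
\]
is an exact sequence of complexes, and $h(C')+h(bC)\le h(C)+h(aC)$. Add the
inequalities for the two orders.
\end{proof}

\begin{theorem}[Smith inequality for Floer homology]\label{thm:smith}
In the setting of Subsection~\ref{subsec:setup}, under
Assumptions~\ref{ass:normal} and~\ref{ass:pin},
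\[
 \dim_{\F_p}HF(L_0,L_1;\F_p)\ge\dim_{\F_p}HF(L_0^G,L_1^G;\F_p),
\]
where the two sides are defined using $P_0,P_1$ and $Q_0,Q_1$ respectively.
\end{theorem}

\begin{proof}
Let $C$ be the Floer complex of the datum in Theorem~\ref{thm:regular}. By
\ref{F:HF} and Lemma~\ref{lem:suspension}, $h(C)$ is the left side.

Let $C'$ be the span of the invariant chords. By stability it is a
subcomplex, and its differential counts fixed strips only. These lie in the
interior of $T$. So Lemma~\ref{lem:factor}, with $Y$ the interior of $V$ in
$M^G$, identifies $C'$ with the Floer complex of the fixed pair for $J^G$ and
$Q_0,Q_1$. Thus $h(C')$ is the right side.

If $x$ is invariant, $G$ acts trivially on $o_x\cong\Z$ because $p$ is odd.
The outside chords are permuted freely, so $C/C'$ is a free module.
Lemma~\ref{lem:algebra} completes the proof.
\end{proof}

\begin{remark}
The oddness of $p$ was used only for signs. With orientations omitted, the
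same argument proves the inequality of Seidel and Smith
\cite[Theorem~1]{SS} over $\F_2$, in the setting of
Subsection~\ref{subsec:setup}.
\end{remark}

\appendix

\section{Orientations and linear factors}\label{app:orientations}

We recall the standard construction of the signs in \ref{F:HF}
\cite[Section~11]{Seidel}, \cite{WW}. A \emph{cap} at a nondegenerate chord
$x$ is a Cauchy--Riemann operator $D$ on the disc with one boundary puncture,
asymptotic to the linearized equation at $x$. Its boundary condition is a
path of Lagrangian subspaces, carrying a relative Pin structure that extends
the given ones.

Any other cap $D'$ at $x$ is homotopic to a boundary connected sum
$D\#D_\rho$. Here $D_\rho$ is an operator on the closed disc, and its
boundary loop $\rho$ carries a relative Pin structure. That structure
determines an isomorphism $\det D_\rho\cong\det\rho(0)$ up to positive
scalars. This isomorphism is compatible with direct sums, and for a constant
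framed loop it is given by evaluation. It identifies the orientations of
$\det D$ with those of $\det D'$. These two orientations are the generators
of $o_x$.

Gluing a strip $u$ to a cap $D$ at $x_+$ produces a cap $D_u\#D$ at $x_-$,
with $\det(D_u\#D)\cong\det D_u\otimes\det D$. If $u$ is rigid, then
$\partial_su$ orients $\det D_u$, and this defines $o_{x_-}\to o_{x_+}$.

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
The linearized operator at $(u,0)$ is $D_u\oplus D^\perp$, where
\[
 D^\perp=\partial_s+i\partial_t+2\pi k
\]
with boundary conditions $\R^n$ and $i\R^n$. The self-adjoint operator
$i\partial_t+2\pi k$ has spectrum $\pi/2+\pi\Z$. Hence $D^\perp$ is
invertible, which proves the first assertion.

Fix a cap $B$ for $D^\perp$ that is a sum of $n$ identical rank one
operators. Take its boundary path to be $e^{i\pi\tau/2}\R^n$, $0\le\tau\le1$,
framed by $e^{i\pi\tau/2}$ times the standard basis. Fix an orientation of
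$\det B$. Both $n$ and the index of $B$ are even, so reordering factors below
introduces no signs.

If $D$ is a cap at $x$, then $D\oplus B$ with the stabilized Pin structure is
a cap at $(x,0)$. The orientation of $\det B$ identifies $\det D$ with
$\det(D\oplus B)$. Replacing $D$ by $D\#D_\rho$ replaces $D\oplus B$ by
$(D\oplus B)\#D_{\rho\oplus\R^n}$, in which the summand $\R^n$ is a constant
framed loop. So the identification is compatible with changes of cap, and it
defines $o_x\cong o_{(x,0)}$.

Finally, $D^\perp$ is translation invariant, so gluing it to $B$ only
lengthens the end of $B$. Thus
\[
 (D_u\oplus D^\perp)\#(D\oplus B)=(D_u\#D)\oplus B .
\]
Since $\partial_s(u,0)=(\partial_su,0)$, the two strips induce the same map.
\end{proof}

\section{Equivariant transversality}\label{app:transversality}

The argument is that of Floer, Hofer and Salamon \cite{FHS}, adapted to a
group action as Khovanov and Seidel \cite[Section~5]{KS} did for involutions.

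\begin{proof}[Proof of Lemma~\ref{lem:transversality}]
Strips independent of $s$ are regular by nondegeneracy. For the others we use
the Sard--Smale argument of \cite[Section~5]{FHS}, on a Banach manifold of
invariant $J'$ equal to $J$ outside $O$. It reduces the lemma to the
following claim.

\emph{Let $u$ be a strip for $(H,J')$ with negative end in $O$ and
$\partial_su\not\equiv0$, and let $0\ne\eta\in\ker D_u^*$. Then there is an
invariant infinitesimal variation $\dot J$ of $J'$, supported in $O$, with}
\begin{equation}\label{eq:pairing}
 \int\bigl\langle\eta,\dot J_t(u)\,J'_t\,\partial_su\bigr\rangle\,ds\,dt\ne0 .
\end{equation}

\emph{Step 1: coincidences are rare.}
We work on $\R\times(0,1)$ and put $\tilde u(s,t)=(t,u(s,t))$. Cover
$\{\partial_su\ne0\}$ by countably many compact rectangles $R$, near each of
which $\tilde u$ is an embedding. Define locally closed sets
\[
 Z_{g,R}=\{z:g\tilde u(z)\in\tilde u(R)\}\quad(g\ne1),\qquad
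 Z_{1,R}=\{z\notin R:\tilde u(z)\in\tilde u(R)\}.
\]
Suppose that some $Z_{g,R}$ contains an open disc. On that disc
$gu(s,t)=u(\phi(s,t),t)$, with $\phi$ smooth and $(\phi(s,t),t)\in R$. Both
$gu$ and $u$ solve \eqref{eq:floer}, so
\[
 (\partial_s\phi-1)\,\partial_su+(\partial_t\phi)\,J'_t\,\partial_su=0
 \quad\text{at }(\phi(s,t),t).
\]
Hence $\phi=s+a$ for a constant $a$. By \ref{F:unique},
$gu(s,t)=u(s+a,t)$ everywhere. Iterating $p$ times gives $u(s,t)=u(s+pa,t)$.
The energy of $u$ is finite and positive, so $a=0$. For $g=1$ this
contradicts $z\notin R$. For $g\ne1$ it says that $u$ is fixed, although its
negative end lies in $O$. So every $Z_{g,R}$ is nowhere dense.

\emph{Step 2: a good point.}
By \ref{F:unique}, $\partial_su$ and $\eta$ have only countably many zeros.
In particular, for each of the finitely many chords $y$, the closed set
$\{u(s,t)=y(t)\}$ is nowhere dense. By Baire's theorem we can choose
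$z_0=(s_0,t_0)$ in the nonempty open set $u^{-1}(O)$ such that:
\begin{itemize}
\item $\eta(z_0)\ne0$, and $\partial_su$ has no zero on $\R\times\{t_0\}$;
\item $u(z_0)\ne y(t_0)$ for every chord $y$;
\item $z_0$ lies in no $Z_{g,R}$.
\end{itemize}
The first and third conditions imply that $g\tilde u(z_0)=\tilde u(z)$ only
for $g=1$ and $z=z_0$. The second keeps the orbit of $\tilde u(z_0)$ away
from the ends of $\tilde u$. So for a small neighborhood $N$ of
$\tilde u(z_0)$ in $(0,1)\times O$, the set $\tilde u^{-1}(gN)$ is empty for
$g\ne1$, and $\tilde u^{-1}(N)$ lies in any prescribed neighborhood of $z_0$.

\emph{Step 3: the variation.}
Choose $\dot J$ at the point $\tilde u(z_0)$ so that the integrand in
\eqref{eq:pairing} is positive at $z_0$ \cite[Lemma~3.2.2]{MS}. Extend it,
multiply by a bump function supported in a sufficiently small $N$, and sum
over $G$. The translates by $g\ne1$ vanish along $u$, so the integral
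\eqref{eq:pairing} is positive.
\end{proof}

\end{document}
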